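\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\vsw}{V_{\mathsf{sw}}}
\newcommand{\vst}{V_{\mathsf{st}}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\title{Mean Field Equilibria in Spatial Resource Competition:\\
Sharp Existence and the Failure of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of Yang, Iyer and Frazier, in which agents move among
locations with fluctuating resources and earn $F(z,n)$ at a location with
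resource level $z$ and $n$ occupants. Those authors proved that a mean field
equilibrium exists when $F$ is non-negative and vanishes as $n\to\infty$. They
conjectured that it is unique when $F$ decreases in $n$ and the resource is
binary. We find the exact growth threshold for existence, and we disprove the
conjecture. With agent density $\beta$ and survival probability $\gamma$, an
equilibrium exists whenever
$\limsup_n\max_z(|F(z,n)|/n!)^{1/n}<(1-\gamma)/\beta$, and existence can fail at
this growth rate and at every larger one. Uniqueness fails in every parameter
regime: for all $\beta$ and $\gamma$ and every resource process with at least two
levels, positive, strictly decreasing, vanishing payoffs can have arbitrarily
many equilibria, robustly to perturbation. It also fails for the payoffs
$zn^{-\alpha}$ that motivated the conjecture, for every $\alpha>0$ and every
$\gamma$, at suitable densities and transition rates. A weaker statement is true:
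in the setting of the conjecture, an equilibrium is determined by its arrival
rate.
\end{abstract}

\section{Introduction}

We consider agents who repeatedly choose between remaining where they are and
trying a new location. A driver on a ride-hailing platform is one example: her
earnings depend on local demand and on the number of nearby drivers, and both
change over time. A member of an online community faces a similar choice, except
that she may benefit from company.

\citet{YIF18} model such systems through one representative location. Their main
result, Theorem~3.1, gives a mean field equilibrium (MFE) whenever the payoff is
non-negative and tends to zero with the number of occupants.\footnote{Numbered
references to that paper follow its arXiv version.} This hypothesis excludes
unbounded congestion costs as well as persistent gains from agglomeration. In a
footnote to their Section~5.1 they conjecture, on numerical evidence, that the
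MFE is unique if the payoff is decreasing and the resource has two levels.
Without uniqueness, the predicted effect of a subsidy or a commission may depend
on which equilibrium is selected.

In this paper we settle both matters. Theorem~\ref{thm:exist} removes the sign
and decay hypotheses. It allows factorial growth up to an explicit rate, which is
optimal for every choice of the other parameters. It also characterizes the
non-negative payoffs that have an MFE at every agent density.

Theorem~\ref{thm:many} shows that no restriction on the density, the survival
probability or the transition rates can make the conjecture true, or even bound
the number of equilibria. Theorem~\ref{thm:power} gives three equilibria within
the family of examples that \citet{YIF18} study numerically. The cause is the
behavior of agents who are alone. If they stay more often, fewer agents
circulate, so solitude lasts longer. In these examples the population also spreads
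over more locations, so a mover is less likely to find an empty one. Both effects
reward staying.

\subsection{Related Work}

The closest results are those of \citet{YIF18} and of its precursor
\citep{YIF16}, which proves existence for a binary resource and decreasing
payoffs. We take from these papers the model, the comparison with $M/M/\infty$
queues, the elimination of the arrival rate, the use of a fixed point theorem,
and the monotonicity of continuation payoffs. We know of no later work that
weakens their existence hypothesis or decides their conjecture.

General existence results include those of \citet{AJW15} for countable unbounded
state spaces and \citet{N19} for finite ones. Uniqueness is known under
monotonicity conditions \citep{LL07,LW22}. In these frameworks an agent interacts
with others only through a population distribution. Here she also plays a dynamic
game against the finitely many agents at her location.

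Multiple equilibria are familiar in queueing games where agents wish to follow
the crowd \citep{HH03}, and our examples show that this incentive can arise from
purely competitive payoffs. \citet{LWC26} find robust multiplicity in a different
ride-hailing game, with a continuum of drivers on three locations.

\section{Model}

We recall the model of \citet{YIF18}, allowing general payoffs. Time is measured
so that their decision rate $\lambda$ equals $1$. This only rescales the other
rates, so it loses no generality.

\subsection{A Single Location}

The resource level is a Markov chain on a finite set $\cZ$, with rates
$\mu_{zy}>0$ for $z\ne y$, generator $A$, and invariant distribution $p$. Agents
arrive in a Poisson stream of rate $\kappa$, and each has decision epochs at rate
$1$. At an epoch she collects $F(z,n)$, where $z$ is the resource level and $n$
counts the agents present, herself included. She then survives with probability
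$\gamma\in(0,1)$. A survivor either stays, or switches and receives a terminal
payoff $\vsw$. The agent density is $\beta>0$. We write
\[
\eps=1-\gamma,\qquad \rho=\beta/\eps,\qquad \bS=\cZ\times\{1,2,\dots\}.
\]

The \emph{resource-sharing function} $F:\bS\to\R$ is arbitrary, and we put
$F(z,0)=0$. We call $F$ \emph{standard} if it meets the assumptions of
\citet{YIF18}: $F\ge0$, $F\not\equiv0$, and $F(z,n)\to0$ as $n\to\infty$. We call
it \emph{decreasing} if $F(z,n+1)\le F(z,n)$ on $\bS$.

A Markovian strategy $\xi\in\Pi=[0,1]^{\bS}$ gives the probability of staying.
Under $\xi$, each agent leaves the location at rate
$d=1-\gamma\xi\in[\eps,1]$. The state of the location is then a Markov chain
$\MC(\xi,\kappa)$, in which $n$ rises at rate $\kappa$ and falls at rate
$nd(z,n)$. Let $\pi$ be its invariant distribution, let $(Z,N)\sim\pi$, and put
$\pi_n=\sum_z\pi(z,n)$. We abbreviate $\E[NF(Z,N)]$ to $\E[NF]$, and similarly
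for other functions. The state just after an arrival has distribution
$\nu(z,n)=\pi(z,n-1)$.

\subsection{The Decision Problem}

While a given agent remains and the others follow $\xi$, the state has generator
\begin{align*}
L_\xi h(z,n)={}&Ah(z,n)+\kappa\bigl(h(z,n+1)-h(z,n)\bigr)\\
&+(n-1)d(z,n)\bigl(h(z,n-1)-h(z,n)\bigr).
\end{align*}
The factor $n-1$ counts the other agents, as in \citet[Section~3]{YIF16} and
\citet[Appendix~E]{YIF18}. Let $P$ be the transition kernel of this chain over an
independent exponential time of rate $1$. The agent's optimal payoff after
deciding to stay, over all history-dependent strategies, satisfies
\begin{equation}\label{eq:bellman}
\vst=P\bigl(F+\gamma\max\{\vst,\vsw\}\bigr).
\end{equation}
All payoffs are well defined if $U=\sum_{\ell\ge1}\gamma^{\ell-1}P^\ell|F|$ is
finite.

\subsection{Mean Field Equilibrium}

We say that $\xi$ \emph{follows the sign} of a function $w$ if $\xi=1$ on
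$\{w>0\}$ and $\xi=0$ on $\{w<0\}$.

\begin{definition}
An MFE is a triple $(\xi,\kappa,\vsw)\in\Pi\times(0,\infty)\times\R$ with
$\nu U<\infty$ such that $\xi$ follows the sign of $\vst-\vsw$,
$\vsw=\nu\vst$, and $\E[N]=\beta$.
\end{definition}

For standard $F$ this is the definition of \citet{YIF18}. The condition
$\nu U<\infty$ is automatic for bounded $F$. For $F\ge0$ it follows from
$U\le\vst$ and the finiteness of $\vsw$, so it plays no part in causing the
non-existence below.

\section{Existence of a Mean Field Equilibrium}

Define the growth rate of $F$ by
\[
\gr(F)=\limsup_{n\to\infty}\ \max_{z\in\cZ}
\left(\frac{|F(z,n)|}{n!}\right)^{1/n}.
\]
It is zero for every $F$ of at most exponential growth, and in particular for
every standard $F$.

\begin{theorem}\label{thm:exist}
Fix $\gamma\in(0,1)$ and the resource process.
\begin{enumerate}
\item[(i)] If $\gr(F)<(1-\gamma)/\beta$, there exists an MFE. If $F$ is standard,
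every MFE has $\xi(z,n)=0$ for all $z$ and all large $n$.
\item[(ii)] For every $\beta>0$ and every real $a\ge(1-\gamma)/\beta$, there is a
function $F\ge0$ with $\gr(F)=a$ that has no MFE.
\item[(iii)] A function $F\ge0$ has an MFE for every $\beta>0$ if and only if
$\gr(F)=0$.
\end{enumerate}
\end{theorem}

We eliminate both $\kappa$ and $\vsw$, which leaves a condition on a quantity
that is linear in $F$. Throughout, $\Pi$ carries the product topology, in which
it is compact and metrizable. The steps are as follows, with full proofs in
Appendices~\ref{ap:steady}--\ref{ap:crowded}.

\begin{enumerate}
\item Each $\xi$ has a unique arrival rate $\kappa(\xi)$ with $\E[N]=\beta$
(Lemma~\ref{lem:steady}). From now on $\kappa=\kappa(\xi)$ unless stated
otherwise.

\item Let $\sS_t$ be the semigroup of the chain $L_\xi$ killed at rate $d$, and
let $R_\xi=\int_0^\infty\sS_t\,dt$. Thus $R_\xi F$ is what an agent following
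$\xi$ expects to collect before leaving her location. Put
\begin{equation}\label{eq:W}
c_\xi(F)=\E[NF]/\beta,\qquad W_\xi F=R_\xi\bigl(F-c_\xi(F)\bigr).
\end{equation}
These are the welfare per agent and the advantage of staying. Given
$\nu U<\infty$, the strategy $\xi$ belongs to an MFE exactly when it follows the
sign of $W_\xi F$ (Lemma~\ref{lem:sign}).

\item Let $Y$ be Poisson with mean $\rho$, and let $\cF$ be the space of
functions with finite norm
\[
\|F\|=\E\Bigl[\max_{z\in\cZ,\ 1\le n\le Y+1}|F(z,n)|\Bigr].
\]
For $F\in\cF$ we always have $\nu U<\infty$, and $W_\xi F(x)$ is jointly
continuous on $\Pi\times\cF$ for each state $x$ (Lemma~\ref{lem:cont}).

\item A reward paid only in very large crowds is worth much less to an agent who
stays at a typical state than to one who switches (Lemma~\ref{lem:remote}). Such
rewards make almost everyone switch, which drives $\kappa$ toward $\beta$. Agents
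in large crowds still stay, so the tail of $N$ resembles that of a Poisson
variable with mean $\rho$. This is why the threshold is sharp
(Lemma~\ref{lem:none}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
(i) Choose $a$ with $\gr(F)<a<1/\rho$. Since $n!a^n$ eventually increases to
infinity, $\max_{z,\,j\le n}|F(z,j)|\le Cn!a^n$ for some $C$. Hence
$\|F\|\le C\sum_{n\ge0}(n+1)a^{n+1}\rho^n<\infty$. Map each $\xi$ to the set of
strategies that follow the sign of $W_\xi F$. These sets are non-empty and
convex, and the graph is closed by Lemma~\ref{lem:cont}. Since $\Pi$ is a compact
convex subset of the locally convex space $\R^{\bS}$, the
Kakutani--Fan--Glicksberg theorem \citep{AB06} gives a fixed point. By
Lemma~\ref{lem:sign} it yields an MFE.

Now let $F$ be standard, so that $c_\xi(F)>0$. Starting from $(z,n)$, the number
of other agents at time $t$ dominates a binomial variable with parameters $n-1$
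and $e^{-t}$. Dominated convergence gives $R_\xi F(z,n)\to0$. As $R_\xi1\ge1$, we
get $W_\xi F(z,n)<0$ for large $n$.

(ii) This is Lemma~\ref{lem:none}.

(iii) Sufficiency follows from (i). Conversely, in an MFE we have
$\E[NF]\le\kappa\nu U<\infty$ by \eqref{eq:little}. By \eqref{eq:ratio} and
Lemma~\ref{lem:compare}, $\pi(z,n)\ge\pi_0\kappa^n/(C(n+1)!)$. Therefore
$\gr(F)\le1/\kappa\le1/(\eps\beta)$. Let $\beta\to\infty$.
\end{proof}

\section{Equilibria for Decreasing Resource-Sharing Functions}

For standard decreasing $F$, \citet[Theorem~4.1]{YIF18} show that some MFE uses a
\emph{threshold strategy}: for each $z$ there is an integer $n_z$ with
$\xi(z,n)=1$ for $n<n_z$ and $\xi(z,n)=0$ for $n>n_z$. We begin with a stronger
structural result, proved in Appendix~\ref{ap:structure}.

\begin{theorem}\label{thm:structure}
Let $F$ be standard and decreasing. Then every MFE uses a threshold strategy. Two
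equilibria with the same arrival rate have the same $\vsw$ and $\vst$, and their
strategies agree for $n\ge2$. If $|\cZ|\le2$, they coincide.
\end{theorem}

The conjecture thus amounts to uniqueness of the arrival rate. It is false.

\begin{theorem}\label{thm:many}
Fix any $\beta>0$, any $\gamma\in(0,1)$, and any resource process with
$|\cZ|\ge2$.
\begin{enumerate}
\item[(i)] For every integer $r\ge1$ there is a standard, strictly decreasing $F$
with at least $r$ equilibria. Every decreasing function close enough to $F$ in
the sup-norm also has at least $r$ equilibria.
\item[(ii)] There is a strictly decreasing function of linear growth, unbounded
below, with a continuum of equilibria.
\end{enumerate}
\end{theorem}

The construction prescribes an advantage that is affine in $n$. Its average under
$\nu$ then depends only on $p$ and $\beta$, whatever the strategy.

\begin{lemma}\label{lem:affine}
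Let $b:\cZ\to\R$ satisfy $\sum_zp(z)b(z)=\beta+1$, and put
\[
w^0(z,n)=b(z)-n,\qquad F_\xi(z,n)=-Ab(z)-d(z,n)\bigl(2n-1-b(z)\bigr).
\]
Then $W_\xi F_\xi=w^0$ and $c_\xi(F_\xi)=-\kappa(\xi)$ for every $\xi$. If $\xi$
follows the sign of $w^0$, then $F_\xi(z,n)-F_\xi(z,n+1)\ge2\eps$ on $\bS$.
\end{lemma}

\begin{proof}
We have $L_\xi w^0=Ab-\kappa+(n-1)d$, so $(d-L_\xi)w^0=F_\xi+\kappa$. By
\eqref{eq:dynkin}, $w^0=R_\xi(F_\xi+\kappa)$. Since $\nu w^0=0$, identity
\eqref{eq:little} gives $c_\xi(F_\xi)=-\kappa$, and hence $W_\xi F_\xi=w^0$.
Finally,
\[
F_\xi(z,n)-F_\xi(z,n+1)=2d(z,n)+\bigl(d(z,n+1)-d(z,n)\bigr)\bigl(2n+1-b(z)\bigr).
\]
If $\xi$ follows the sign of $w^0$, then $d(z,n+1)\ge d(z,n)$, with equality
unless $n+1\ge b(z)$. So the last term is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(ii)]
As $|\cZ|\ge2$, we can choose $b$ as in the lemma with $b(z_0)=1$ for some $z_0$.
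At the state $x_0=(z_0,1)$, both $w^0$ and $2n-1-b(z)$ vanish. Take $\xi$
following the sign of $w^0$, and let $\xi(x_0)$ range over $[0,1]$. The function
$F_\xi$ does not change. By Lemmas~\ref{lem:affine} and~\ref{lem:sign}, each of
these strategies gives an MFE for it.
\end{proof}

For part (i), we perturb this function so that $r$ equilibria become stable under
further perturbation, and then truncate it. The proof is in
Appendix~\ref{ap:many}.

\section{Multiplicity for Power-Law Sharing}

The comparative statics of \citet{YIF18} use $\cZ=\{0,1\}$,
$\mu_{01}=\mu_{10}=\mu$ and $F(z,n)=zn^{-\alpha}$. Uniqueness fails even in this
family. Let $\xi^s$ be the strategy with
\[
\xi^s(1,1)=1,\qquad \xi^s(0,1)=s,\qquad \xi^s(z,n)=0\quad(n\ge2).
\]

\begin{theorem}\label{thm:power}
Let $F(z,n)=zg(n)$, where $g\ge0$ is non-increasing and $g(1)=1$. Put
$f_1=g(1)-g(2)$ and $f_2=g(2)-g(3)$, and suppose $f_1>f_2$. For
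$\gamma\in(0,1)$ define
\[
\sigma(s)=\frac{(f_1-f_2)(2-\gamma-\gamma s)}{3f_1^2}-\frac12
-\frac{\gamma(1-f_1)}{2f_1},
\]
and fix $\sigma_*$ in the non-empty interval $(\sigma(1),\sigma(0))$. For all
sufficiently small $\beta$, the model with
$\mu_{01}=\mu_{10}=1/(\beta f_1)+\sigma_*$ has at least three equilibria. Their
strategies are $\xi^0$, $\xi^1$, and $\xi^s$ for some $s\in(0,1)$. Moreover,
$\kappa(\xi^0)/\kappa(\xi^1)\to(2-\gamma)/(2-2\gamma)$ as $\beta\to0$.
\end{theorem}

The proof is in Appendix~\ref{ap:power}. By strict convexity, the hypothesis
holds for $g(n)=n^{-\alpha}$ with any $\alpha>0$. For example, take equal sharing
$F(z,n)=z/n$ and $\gamma=0.95$. Then $\sigma(1)\approx-0.93$ and
$\sigma(0)\approx-0.51$, so $\mu=2/\beta-3/4$ gives at least three equilibria for
small $\beta$. The arrival rates of the two pure equilibria differ by a factor
tending to $10.5$. The window for $\mu$ has relative width of order $\beta$, so a
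numerical search could easily miss it.

\section{Conclusion}

Existence of an MFE needs only a growth bound on payoffs, and the critical rate
is $(1-\gamma)/\beta$. Decreasing standard payoffs force a threshold structure,
but they put no bound on the number of equilibria. Comparative statics in this
model must therefore allow for equilibrium selection.

Our results do not decide uniqueness at the particular parameter values plotted
by \citet{YIF18}. We also leave open whether a standard decreasing function can
have infinitely many equilibria when the resource is binary.

\appendix

\section{The steady state and the arrival rate}\label{ap:steady}

The arguments of this section adapt those of \citet[Appendices~B--D]{YIF18} to
the product topology. For any $\kappa>0$, the occupancy of $\MC(\xi,\kappa)$ is
dominated by an $M/M/\infty$ queue with arrival rate $\kappa$ and service rate
$\eps$. The chain is irreducible, and by this domination it is non-explosive and
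positive recurrent. Equating the flows between levels $n-1$ and $n$ gives
\begin{equation}\label{eq:ratio}
\kappa\pi_{n-1}=n\sum_zd(z,n)\pi(z,n),\qquad\text{so}\qquad
\frac{\kappa}{n}\le\frac{\pi_n}{\pi_{n-1}}\le\frac{\kappa}{\eps n}.
\end{equation}
Summing the identity over $n$ gives $\kappa=\E[Nd]$.

\begin{lemma}\label{lem:steady}
For each $\xi$ there is a unique $\kappa(\xi)$ with $\E[N]=\beta$. It lies in
$[\eps\beta,\beta]$, and at this rate
\begin{equation}\label{eq:kappa}
\beta-\kappa=\gamma\E[N\xi],\qquad \pi_n\le\rho^n/n!.
\end{equation}
Both $\kappa(\xi)$ and each $\pi(z,n)$ are continuous in $\xi$. If $\xi\le\xi'$
and $\xi\ne\xi'$, then $\kappa(\xi)>\kappa(\xi')$.
\end{lemma}

\begin{proof}
Let $(\xi_j,\kappa_j)\to(\xi,\kappa)$ with $\kappa>0$. By \eqref{eq:ratio}, the
invariant distributions are bounded by $C^n/n!$. Any subsequential limit is
therefore a probability distribution solving the balance equations of
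$\MC(\xi,\kappa)$, and so it is the invariant distribution. Thus $\pi$ and
$\E[N]$ are continuous in $(\xi,\kappa)$. Since $\kappa\le\E[N]\le\kappa/\eps$,
the equation $\E[N]=\beta$ has a solution, and all solutions lie in
$[\eps\beta,\beta]$. Each satisfies \eqref{eq:kappa}.

Suppose $\xi\le\xi'$ and $\kappa\le\kappa'$, and that both chains have mean
$\beta$. At any common state the second chain moves up at least as fast and down
at most as fast as the first. So they can be coupled with a common resource
process and $N_t\le N_t'$. Equality of the stationary means then forces
$\pi=\pi'$. Hence $\kappa=\E[Nd]\ge\E[Nd']=\kappa'$, which gives $\kappa=\kappa'$
and $\xi=\xi'$. This proves uniqueness and strict monotonicity. Continuity of
$\kappa(\xi)$ follows from uniqueness and compactness.
\end{proof}

\section{The linear form of the equilibrium conditions}\label{ap:linear}

We omit the subscript $\xi$ when it is fixed. The killing rate lies in
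$[\eps,1]$, so
\[
1\le R1\le1/\eps,\qquad R|F|\le\int_0^\infty e^{-\eps t}e^{tL}|F|\,dt=U,
\]
where $e^{tL}$ is the semigroup without killing. From a given initial state, all
moments of the occupancy are bounded in time. Dynkin's formula and conditioning
on the first jump therefore give
\begin{equation}\label{eq:dynkin}
R(d-L)h=h=(d-L)Rh\qquad\text{for $h$ of polynomial growth.}
\end{equation}
Put $m(z,n)=n\pi(z,n)$. In the stationary chain, count the agents present at time
$0$ according to their arrival times $-t$. Arrivals occur at rate $\kappa$ and,
being Poisson, leave the state with distribution $\nu$. This gives the following
form of Little's law:
\begin{equation}\label{eq:little}
m=\kappa\int_0^\infty\nu\sS_t\,dt=\kappa\,\nu R.
\end{equation}
In particular $\kappa\,\nu R1=\beta$, so $c(F)=\nu RF/\nu R1$ and $\nu WF=0$.
Adding a constant to $F$ does not change $WF$.

\begin{lemma}\label{lem:sign}
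A triple $(\xi,\kappa,\vsw)$ with $\nu U<\infty$ is an MFE if and only if
$\kappa=\kappa(\xi)$, $\vsw=c_\xi(F)/\eps$, and $\xi$ follows the sign of
$W_\xi F$. In that case $\vst-\vsw=W_\xi F$.
\end{lemma}

\begin{proof}
The density condition means $\kappa=\kappa(\xi)$. Write $v=\vsw$. An agent's
lifetime ends at rate $\eps$, so under $\xi$ her visit ends in a switch with
probability $1-\eps R1$. Her payoff from staying and then following $\xi$ is thus
$u=v+R(F-\eps v)$. It satisfies
\begin{equation}\label{eq:policy}
u=P\bigl(F+\gamma\xi u+\gamma(1-\xi)v\bigr).
\end{equation}
If $\xi$ follows the sign of $u-v$, then $u$ solves \eqref{eq:bellman}. If $\xi$
follows the sign of $\vst-v$, then $\vst$ solves \eqref{eq:policy}. In either
case $|u-\vst|\le\gamma P|u-\vst|$. Both $|u|$ and $|\vst|$ are at most $U+|v|$,
and $\gamma^\ell P^\ell(U+|v|)\to0$ because the series defining $U$ converges. So
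in either case $u=\vst$. Finally, $\nu u=v$ is equivalent to $\eps v=c(F)$, and
then $u-v=WF$.
\end{proof}

\begin{lemma}\label{lem:cont}
For all $\xi$ we have $\nu U\le\|F\|/\eps$. For each $x\in\bS$, the quantities
$c_\xi(F)$, $R_\xi F(x)$ and $W_\xi F(x)$ are jointly continuous on
$\Pi\times\cF$.
\end{lemma}

\begin{proof}
Start the chain $L$ from $\nu$. The number of other agents is dominated by a
stationary $M/M/\infty$ queue with arrival rate $\beta$ and service rate $\eps$,
whose marginal is that of $Y$. Hence $\nu e^{tL}|F|\le\|F\|$, which gives the
first claim. By Lemma~\ref{lem:steady} and compactness, $\nu(x)$ is bounded away
from zero on $\Pi$. So each of the three quantities is linear in $F$ and at most
$C_x\|F\|$ in absolute value, uniformly in $\xi$.

By dominated convergence, $F\ind\{n\le k\}\to F$ in $\cF$. It therefore suffices
to prove continuity in $\xi$ for bounded $F$. For $c_\xi(F)$ this follows from
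Lemma~\ref{lem:steady}. If $\xi_j\to\xi$, the functions $R_{\xi_j}F$ are
uniformly bounded. Each subsequential pointwise limit $h$ solves
$(d-L_\xi)h=F$, so it equals $R_\xi F$ by \eqref{eq:dynkin}. Continuity of
$W_\xi F=R_\xi F-c_\xi(F)R_\xi1$ follows.
\end{proof}

\section{Rewards in large crowds and non-existence}\label{ap:crowded}

In this section $C$ denotes a constant that may change from line to line. It
depends only on $\beta$, $\gamma$, the rates $\mu_{zy}$ and, in
Lemma~\ref{lem:none}, the number $a$. Let $\Psi=\max_z\sum_{y\ne z}\mu_{zy}$.

\begin{lemma}\label{lem:compare}
For every $\xi$ we have $\pi_n\le C(n+1)\pi(z,n)$ for all $z$ and $n\ge0$, and
$m\le C\kappa\nu$.
\end{lemma}

\begin{proof}
The balance equation at $(z,n)$ gives
$(\Psi+\beta+n)\pi(z,n)\ge\sum_{y\ne z}\mu_{yz}\pi(y,n)$. All the rates are
positive, so the first bound follows. Together with \eqref{eq:ratio}, it gives
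for $n\ge1$
\[
\sum_{j\ge n}\pi_j\le\rho e^\rho\,\pi_{n-1}/n\le C\pi(z,n-1).
\]
Balancing the flows out of and into $\{(z,j):j\ge n\}$ now yields
\[
\eps n\pi(z,n)\le\kappa\pi(z,n-1)+\Psi\sum_{j\ge n}\pi_j\le C\pi(z,n-1).
\]
Since $\kappa\ge\eps\beta$, this is the second bound.
\end{proof}

\begin{lemma}\label{lem:remote}
If $F\ge0$ and $0<\E[NF]<\infty$, then for every $x\in\bS$,
\[
\pi(x)\,RF(x)\le C\sqrt{\E[F]\,\E[NF]}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:little}, the function
$\Phi(t)=m\sS_tF=\kappa\int_t^\infty\nu\sS_{t'}F\,dt'$ is non-increasing. By
Lemma~\ref{lem:compare}, its integral is $mRF\le C\kappa\nu RF=C\E[NF]$. Hence
$\Phi(T)\le C\E[NF]/T$ for $T>0$. As $\pi(x)\le m(x)\le C\kappa\nu(x)$, we obtain
\[
\pi(x)\int_T^\infty\sS_tF(x)\,dt\le C\Phi(T)\le C\E[NF]/T.
\]
On the other hand, $\sS_tF(x)$ is the expectation of $F(Z_t,N_t)$ under
$\MC(\xi,\kappa)$ started at $x$, restricted to the event that a given agent is
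still present. Dropping the restriction and using stationarity gives
$\pi(x)\sS_tF(x)\le\E[F]$. Thus $\pi(x)RF(x)\le T\E[F]+C\E[NF]/T$. Optimize over
$T$.
\end{proof}

\begin{lemma}\label{lem:none}
Let $a\ge\eps/\beta$. For all large $k$, the function
\[
F(z,n)=n!\,a^n\exp(n^{9/10})\,\ind\{n\ge k\},
\]
which has $\gr(F)=a$, admits no MFE.
\end{lemma}

\begin{proof}
Suppose $\xi$ is an equilibrium strategy. Then $0<\E[NF]<\infty$. Put $c=c(F)$
and $K=\E[NF]/\E[F]\ge k$.

\emph{The arrival rate is close to $\beta$.} If $\xi(x)>0$, then $WF(x)\ge0$, so
$RF(x)\ge c=\E[NF]/\beta$. Lemma~\ref{lem:remote} gives $\pi(x)\le CK^{-1/2}$ at
such states. We also have $\pi(z,n)\le\rho^n/n!$. Using the geometric mean of
these two bounds in \eqref{eq:kappa}, we get
\begin{equation}\label{eq:close}
\beta-\kappa\le CK^{-1/4}\sum_{n\ge1}n\sqrt{\rho^n/n!}\le CK^{-1/4}.
\end{equation}

\emph{Agents stay when $n>2K$.} Let $t_n=\pi_nF(z,n)$, which does not depend on
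$z$. The probability weights $t_n/\E[F]$ have mean $K$. By Markov's inequality,
some $j\in[k,2K]$ has
\begin{equation}\label{eq:mode}
t_j\ge\E[F]/(4K).
\end{equation}
Since $t_j\le(ea\rho)^{2K}$, we have $c=K\E[F]/\beta\le C^K$. The first holding
time at $(z,n)$ has mean at least $1/(n+\beta+\Psi)$. So, for $k$ large and
$n>2K$,
\[
RF(z,n)\ge\frac{n!\,a^n}{n+\beta+\Psi}>\frac{c}{\eps}\ge c\,R1(z,n).
\]
Hence $\xi(z,n)=1$ for $n>2K$.

\emph{The two conclusions are incompatible.} By \eqref{eq:ratio} and
$a\ge\eps/\beta$, the quantity $an\pi_n/\pi_{n-1}$ is always at least
$\eps\kappa/\beta$. For $n>2K$ it equals $a\kappa/\eps\ge\kappa/\beta$. With
$J=\lceil K^2\rceil$ and $k$ large, \eqref{eq:close} therefore gives
\[
\frac{t_J}{t_j}\ge\eps^{2K}(\kappa/\beta)^J\exp\bigl(J^{9/10}-j^{9/10}\bigr)
\ge\exp\bigl(K^{9/5}-CK^{7/4}\bigr).
\]
But $t_J\le\E[F]\le4Kt_j$ by \eqref{eq:mode}. This is impossible for large $k$.
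\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{ap:structure}

Take an MFE, and let $w=\vst-\vsw$ and $c=\eps\vsw$. The function $w$ is bounded.
It is non-increasing in $n$ \citep[Lemma~4.1]{YIF18}; this follows by value
iteration in \eqref{eq:bellman}, since monotone coupling shows that $P$ preserves
the property. Put $D(z,n)=w(z,n)-w(z,n+1)\ge0$ and
$\psi(t)=t-\gamma\max\{t,0\}$. As $\xi$ follows the sign of $w$, we have
$dw=\psi(w)$. Lemma~\ref{lem:sign} and \eqref{eq:dynkin} give
\begin{equation}\label{eq:hjb}
L_\xi w=\psi(w)-F+c.
\end{equation}
Below, terms with the factor $n-1$ are zero when $n=1$.

Suppose $D(z,n)=0$. Subtracting \eqref{eq:hjb} at $(z,n+1)$ from \eqref{eq:hjb}
at $(z,n)$ gives
\[
\sum_{y\ne z}\mu_{zy}D(y,n)+\kappa D(z,n+1)+(n-1)d(z,n)D(z,n-1)
+\bigl(F(z,n)-F(z,n+1)\bigr)=0.
\]
Every term is non-negative, so all vanish. The zero of $D$ thus spreads to all of
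$\bS$, and $F$ is constant in $n$. No standard function is. Hence $D>0$, and with
Theorem~\ref{thm:exist}(i) this shows that $\xi$ is a threshold strategy.

Now take a second MFE with the same $\kappa$, marked by primes. We may assume
$c\le c'$. By \eqref{eq:hjb}, $h=w'-w$ satisfies
\begin{equation}\label{eq:diff}
L_{\xi'}h=\psi(w')-\psi(w)+c'-c+(n-1)(d-d')D(z,n-1).
\end{equation}
Where $h>0$, either $w'>0$ or $w<0$. There $\xi'\ge\xi$, so $d\ge d'$ and
$L_{\xi'}h\ge\eps h$. Let $X_t$ be the chain with generator $L_{\xi'}$. Then
$e^{-\eps t}h(X_t)$, stopped on leaving $\{h>0\}$, is a bounded submartingale
with a non-positive limit. Hence $h\le0$ everywhere.

Suppose $c<c'$. Where $h<0$ we have $\xi\ge\xi'$. Where $h=0$ we have
$L_{\xi'}h\le0$, so \eqref{eq:diff} forces $d<d'$. Thus $\xi\ge\xi'$ everywhere.
Lemma~\ref{lem:steady} gives $\xi=\xi'$, and so $c=c'$, a contradiction.

Therefore $c=c'$, and by symmetry $w=w'$. Now \eqref{eq:diff} and $D>0$ give
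$\xi=\xi'$ for $n\ge2$. Finally, $\nu w=0$ and $D>0$ imply $w(z,1)>0$ for some
$z$. If $|\cZ|\le2$, the strategies can thus differ in at most one state. They
are then comparable, and so equal by Lemma~\ref{lem:steady}. \qed

\section{Proof of Theorem~\ref{thm:many}(i)}\label{ap:many}

Choose distinct levels $z_0,z_1$. Set $b(z_0)=1$, and give any level other than
$z_0,z_1$ a non-integer value slightly above $1$. Determine $B=b(z_1)>1$ by
$\sum_zp(z)b(z)=\beta+1$. Then $w^0(z,n)=b(z)-n$ vanishes at $x_0=(z_0,1)$. If
$B$ is an integer it also vanishes at $x_1=(z_1,B)$. It has no other zeros.

We write the proof for integer $B$. Otherwise, delete everything involving $x_1$,
$t$ and $\tau$, omit Step~2, put $\theta_s=0$, and use the intermediate value
theorem in Step~4.

For $s\in[0,1]$ and small $|t|$, let $\xi_{s,t}$ follow the sign of $w^0$, with
\[
\xi_{s,t}(x_0)=s,\qquad \xi_{s,t}(x_1)=\frac12+\frac{t}{\gamma(B-1)}.
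\]
Subscripts $s,t$ refer to this strategy, and a single subscript $s$ means $t=0$.
In the notation of Lemma~\ref{lem:affine},
$F_{\xi_{s,t}}=F^0+t\ind_{x_1}$ for a fixed function $F^0$ whose decrements are
at least $2\eps$. Hence
\begin{equation}\label{eq:base}
W_{s,t}F^0=w^0-tW_{s,t}\ind_{x_1},\qquad c_s(F^0)=-\kappa_s\ge-\beta.
\end{equation}

\paragraph{Step 1: only the states $x_0$ and $x_1$ matter.}
Fix an integer $n^*>\max b$ with $F^0(z,n^*)<-\beta$ for all $z$. By
\eqref{eq:base}, Lemma~\ref{lem:cont} and compactness, there is $\eta_0>0$ with
the following property. If $|t|<\eta_0$ and $\|F-F^0\|<\eta_0$, then for all $s$
the function $W_{s,t}F$ has the strict sign of $w^0$ at every state with
$n\le n^*$ other than $x_0,x_1$, and $F(z,n^*)<c_{s,t}(F)$ for all $z$.

Suppose that $F$ is also decreasing. Then $F-c_{s,t}(F)<0$ for all $n\ge n^*$.
Apply the strong Markov property in \eqref{eq:W} at the first visit to level
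$n^*$, where $W_{s,t}F<0$. This shows that $W_{s,t}F<0$ for all $n>n^*$. So
$\xi_{s,t}$ gives an MFE for $F$ whenever
\begin{equation}\label{eq:ties}
W_{s,t}F(x_0)=W_{s,t}F(x_1)=0.
\end{equation}

\paragraph{Step 2: the equation at $x_1$ is non-degenerate.}
Let $q_s=W_s\ind_{x_1}$ and $\chi(x)=R_s\ind_{x_1}(x)/R_s1(x)$. For $x\ne x_1$,
let $H(x)$ be the probability of reaching $x_1$ before being killed. Then
$R_s\ind_{x_1}(x)=H(x)R_s\ind_{x_1}(x_1)$, whereas $R_s1(x)>H(x)R_s1(x_1)$. Hence
$\chi(x)<\chi(x_1)$.

By \eqref{eq:little}, $\bar\chi=c_s(\ind_{x_1})$ is an average of $\chi$ with
positive weights, so $\bar\chi<\chi(x_1)$. Since $q_s=(\chi-\bar\chi)R_s1$, we
conclude that
\begin{equation}\label{eq:theta}
q_s(x_1)>0,\qquad
\theta_s:=\frac{q_s(x_0)}{q_s(x_1)}<\frac{R_s1(x_0)}{R_s1(x_1)}.
\end{equation}
These quantities are continuous in $s$.

\paragraph{Step 3: a perturbation with alternating effects.}
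Define the linear functionals
$\Lambda_s\varphi=W_s\varphi(x_0)-\theta_sW_s\varphi(x_1)$, and let
$\varphi_k=\ind\{n=k\}$. Fix $s$. Then $c_s(\varphi_k)=k\pi_k/\beta$, while
Lemma~\ref{lem:remote} gives $R_s\varphi_k(x)=O(\sqrt k\,\pi_k)$ for fixed $x$.
So, as $k\to\infty$,
\[
\Lambda_s\varphi_k=-\frac{k\pi_k}{\beta}
\bigl(R_s1(x_0)-\theta_sR_s1(x_1)+o(1)\bigr).
\]
The bracket has a positive limit by \eqref{eq:theta}. For $k>\max b$ we have
$\pi_k=\kappa_s\pi_{k-1}/k$ by \eqref{eq:ratio}. Thus
\[
\Lambda_s\varphi_k\sim-C_s\,\kappa_s^k/(k-1)!\qquad\text{with } C_s>0.
\]
Let $s_i=i/r$ for $0\le i\le r$. The rates $\kappa_{s_i}$ are distinct by
Lemma~\ref{lem:steady}. The sequences $(\Lambda_{s_i}\varphi_k)_k$ therefore have
different orders of decay, and are linearly independent. Consequently some finite
linear combination $\varphi$ of the $\varphi_k$ has
$\Lambda_{s_i}\varphi=(-1)^i$ for all $i$.

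\paragraph{Step 4: $r$ robust equilibria.}
Fix $\tau_*>\max_s|W_s\varphi(x_1)|/q_s(x_1)$. For small $\eta>0$, define on
$[0,1]\times[-\tau_*,\tau_*]$ the continuous map
\[
G^F(s,\tau)=\frac1\eta\Bigl(W_{s,\eta\tau}F(x_0)-\theta_sW_{s,\eta\tau}F(x_1),\
W_{s,\eta\tau}F(x_1)\Bigr).
\]
Let $F^1=F^0+\eta\varphi$. At $x_0$ and $x_1$, \eqref{eq:base} gives
$\eta^{-1}W_{s,\eta\tau}F^1=W_{s,\eta\tau}(\varphi-\tau\ind_{x_1})$. Hence,
uniformly as $\eta\to0$,
\[
G^{F^1}(s,\tau)\longrightarrow
\bigl(\Lambda_s\varphi,\ W_s\varphi(x_1)-\tau q_s(x_1)\bigr).
\]
The first component of the limit has sign $(-1)^i$ on $s=s_i$. The second is
positive on $\tau=-\tau_*$ and negative on $\tau=\tau_*$.

Fix $\eta$ so small that $G^{F^1}$ has these strict signs, $F^1$ is decreasing,
and $\eta\max\{\tau_*,\|\varphi\|\}<\eta_0$. By Lemma~\ref{lem:cont}, the signs
persist for all $F$ in a neighborhood $\mathcal O$ of $F^1$ in $\cF$, which we
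take inside $\{\|F-F^0\|<\eta_0\}$.

The Poincar\'e--Miranda theorem \citep[see][]{K97} states that a continuous map
from a rectangle to $\R^2$ has a zero if each component takes opposite signs on
the corresponding pair of opposite sides. So for $F\in\mathcal O$, the map $G^F$
has a zero in the interior of each of the $r$ rectangles
$[s_{i-1},s_i]\times[-\tau_*,\tau_*]$. Each zero solves \eqref{eq:ties} with
$t=\eta\tau$. By Step~1, every decreasing $F\in\mathcal O$ has at least $r$
equilibria.

\paragraph{Step 5: truncation.}
For $M>0$ put
\[
F(z,n)=\max\{F^1(z,n)+M,\,0\}+\frac1{Mn}.
\]
Since $F^1$ decreases to $-\infty$, this function is positive, strictly
decreasing and standard. By dominated convergence, $F-M\to F^1$ in $\cF$ as
$M\to\infty$. So $F-M\in\mathcal O$ for large $M$. Constants do not affect
equilibrium strategies, and hence $F$ has at least $r$ equilibria. The claim for
nearby functions follows from $\|\cdot\|\le\|\cdot\|_\infty$. \qed

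\section{Proof of Theorem~\ref{thm:power}}\label{ap:power}

All error terms refer to $\beta\to0$ and are uniform in $s\in[0,1]$. Let
$w=W_{\xi^s}F$ and $c=c_{\xi^s}(F)$. Then $0\le c\le1$ and $|w|\le1/\eps$. Since
$d=1$ for $n\ge2$, we have $L_{\xi^s}=A+L_0$, where
\[
L_0h(n)=\kappa\bigl(h(n+1)-h(n)\bigr)+(n-1)\bigl(h(n-1)-h(n)\bigr).
\]
Define
\[
w_\pm(n)=\tfrac12\bigl(w(1,n)\pm w(0,n)\bigr),\qquad
j_\pm=\tfrac12\bigl(w(1,1)\pm s\,w(0,1)\bigr).
\]
The equation $(d-L_{\xi^s})w=F-c$ splits into
\begin{align}
(1-L_0)w_+&=g/2-c+\gamma j_+\ind\{n=1\},\label{eq:even}\\
(1+2\mu-L_0)w_-&=g/2+\gamma j_-\ind\{n=1\}.\label{eq:odd}
\end{align}

\paragraph{The difference between the resource levels.}
By the choice of $\mu$,
\begin{equation}\label{eq:omega}
\omega:=\frac1{1+2\mu}=\frac{\beta f_1}2
-\frac{\beta^2f_1^2}2\Bigl(\sigma_*+\frac12\Bigr)+O(\beta^3).
\end{equation}
The resolvent of $L_0$ in \eqref{eq:odd} has sup-norm $\omega$, so
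$\|w_-\|_\infty=O(\beta)$. As $\kappa\le\beta$, evaluating \eqref{eq:odd} at
$n=1$ then gives
\begin{equation}\label{eq:wminus}
w_-(1)=\omega\bigl(\tfrac12+\gamma j_-\bigr)+O(\beta^3).
\end{equation}

\paragraph{The steady state.}
By \eqref{eq:ratio} and \eqref{eq:kappa},
\[
\sum_{n\ge3}n\pi_n=O(\beta^3),\qquad \pi_1+2\pi_2=\beta+O(\beta^3),\qquad
\pi_2=\frac{\kappa\pi_1}2=\frac{\beta\kappa}2+O(\beta^3).
\]
The balance equation at $(1,n)$ bounds $\mu|\pi(1,n)-\pi(0,n)|$ by the arrival
and departure flows into and out of that state. Arrivals and departures each have
total flow $\kappa$. Hence
\begin{equation}\label{eq:mix}
\sum_{n\ge0}|\pi(1,n)-\pi(0,n)|\le4\kappa/\mu=O(\beta^2).
\end{equation}
In particular $\pi(z,1)=\beta/2+O(\beta^2)$, and \eqref{eq:kappa} gives
\begin{equation}\label{eq:ks}
\kappa=\tfrac12\beta(2-\gamma-\gamma s)+O(\beta^2).
\end{equation}

\paragraph{The average over the resource levels.}
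Let $D_n=w_+(n)-w_+(n+1)$. In the identity $\nu w=0$, the contribution of $w_-$
is $O(\beta^3)$ by \eqref{eq:mix}. So $\sum_n\pi_nw_+(n+1)=O(\beta^3)$, that is,
\begin{equation}\label{eq:cons}
w_+(1)=(\pi_1+\pi_2)D_1+\pi_2D_2+O(\beta^3)
=\beta D_1-\frac{\beta\kappa}2(D_1-D_2)+O(\beta^3).
\end{equation}
Thus $w_+(1)$ and $j_\pm$ are $O(\beta)$. Taking successive differences in
\eqref{eq:even} gives
\[
2D_1+\kappa(D_1-D_2)=\frac{f_1}2+\gamma j_+,\qquad
3D_2-D_1+\kappa(D_2-D_3)=\frac{f_2}2.
\]
Hence $D_1=f_1/4+O(\beta)$ and $D_1-D_2=(f_1-f_2)/6+O(\beta)$. Use the first
equation to replace the term $\beta D_1$ in \eqref{eq:cons}. This yields
\begin{equation}\label{eq:wplus}
w_+(1)=\frac{\beta f_1}4+\frac{\gamma\beta j_+}2
-\frac{\beta\kappa(f_1-f_2)}6+O(\beta^3).
\end{equation}

\paragraph{The signs.}
By \eqref{eq:omega}, \eqref{eq:wminus} and \eqref{eq:wplus}, both $w_+(1)$ and
$w_-(1)$ equal $\beta f_1/4+O(\beta^2)$. So $w(1,1)>0$ for small $\beta$, and
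$j_\pm=\beta f_1/4+O(\beta^2)$.

As $j_+>0$, the right side of \eqref{eq:even} is non-increasing in $n$. The
birth-and-death chain $L_0$ is stochastically monotone, so $w_+$ is
non-increasing too. Therefore, uniformly over $n\ge2$,
\[
w(z,n)\le w_+(2)+\|w_-\|_\infty=-f_1/4+O(\beta)<0.
\]
Thus $\xi^s$ follows the sign of $w$ at every state except possibly $(0,1)$.
There, subtracting \eqref{eq:wminus} from \eqref{eq:wplus} and using
\eqref{eq:omega} and \eqref{eq:ks} gives
\begin{align*}
w(0,1)&=\beta^2\left[\frac{f_1^2}4\Bigl(\sigma_*+\frac12\Bigr)
+\frac{\gamma f_1(1-f_1)}8-\frac{(f_1-f_2)(2-\gamma-\gamma s)}{12}\right]
+O(\beta^3)\\
&=\frac{\beta^2f_1^2}4\bigl(\sigma_*-\sigma(s)\bigr)+O(\beta^3).
\end{align*}
For small $\beta$ this is negative at $s=0$ and positive at $s=1$. By
Lemma~\ref{lem:cont}, it vanishes at some $s\in(0,1)$. Lemma~\ref{lem:sign} shows
that all three strategies give equilibria. The limit of the ratio of arrival
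rates follows from \eqref{eq:ks}. \qed

\begin{thebibliography}{99}

\bibitem[Adlakha et~al.(2015)]{AJW15}
Adlakha, S., Johari, R., \& Weintraub, G.~Y. 2015.
Equilibria of dynamic games with many players: Existence, approximation, and
market structure. \emph{Journal of Economic Theory}, \textbf{156}, 269--316.

\bibitem[Aliprantis and Border(2006)]{AB06}
Aliprantis, C.~D., \& Border, K.~C. 2006.
\emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}. Springer.

\bibitem[Hassin and Haviv(2003)]{HH03}
Hassin, R., \& Haviv, M. 2003.
\emph{To Queue or Not to Queue: Equilibrium Behavior in Queueing Systems}.
Kluwer.

\bibitem[Kulpa(1997)]{K97}
Kulpa, W. 1997. The Poincar\'e--Miranda theorem.
\emph{American Mathematical Monthly}, \textbf{104}(6), 545--550.

\bibitem[Lasry and Lions(2007)]{LL07}
Lasry, J.-M., \& Lions, P.-L. 2007. Mean field games.
\emph{Japanese Journal of Mathematics}, \textbf{2}, 229--260.

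\bibitem[Li et~al.(2026)]{LWC26}
Li, Y., Wang, M., \& Courcoubetis, C. 2026.
Myopic best-response dynamics in ride-hailing mean-field games: Convergence,
multiplicity, and uniqueness. arXiv:2612.10945.

\bibitem[Light and Weintraub(2022)]{LW22}
Light, B., \& Weintraub, G.~Y. 2022.
Mean field equilibrium: Uniqueness, existence, and comparative statics.
\emph{Operations Research}, \textbf{70}(1). arXiv:1903.02273.

\bibitem[Neumann(2019)]{N19}
Neumann, B.~A. 2019.
Stationary equilibria of mean field games with finite state and action space.
arXiv:1901.08803.

\bibitem[Yang et~al.(2016)]{YIF16}
Yang, P., Iyer, K., \& Frazier, P. 2016.
Mean field equilibria for competitive exploration in resource sharing settings.
arXiv:1602.06571.

\bibitem[Yang et~al.(2018)]{YIF18}
Yang, P., Iyer, K., \& Frazier, P. 2018.
Mean field equilibria for resource competition in spatial settings.
\emph{Stochastic Systems}, \textbf{8}(4), 307--334. arXiv:1707.07919.

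\end{thebibliography}

\end{document}
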